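\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathsf{H}}
\newcommand{\Chn}{\mathsf{C}}
\newcommand{\piv}{\operatorname{piv}}

\title{A Short Proof for Updating Zigzag Barcodes and Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Hou showed that eight local operations connect any two zigzag filtrations, and bounded the cost of updating barcodes and explicit representatives over them. We give a short, self-contained proof of all their bounds. It rests on one elementary proposition about bases whose vectors have two pivots. For barcodes, every expansion or contraction changes a boundary matrix in at most four rows and four columns. For representatives, it changes a linear relation by at most one dimension. The same argument therefore covers all four of these operations, and it also yields the quadratic bounds for the outward ones that were found later. The four switches share a single local formula.
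\end{abstract}

\section{Introduction}

When the data behind a filtration change, one would rather repair the barcode than compute it again. For ordinary filtrations, Cohen-Steiner, Edelsbrunner and Morozov~\cite{CEM} do so in linear time when two consecutive simplices trade places. Dey and Hou~\cite{DH21} took up the question for zigzag filtrations. They listed four switches, two expansions and two contractions that together connect any two filtrations, and they gave update algorithms for barcodes and for representatives.

The existing proofs face two obstacles. The first appears after the zigzag is converted to an ordinary filtration~\cite{FZZ}. An outward expansion or contraction changes the boundaries of many cells, which transpositions cannot do. These two operations are thus missing from the barcode-only bounds of~\cite{DH21}. The gap was closed in~\cite{DH24}, using up-down filtrations and the collapse of an auxiliary cell. It was closed again by Dey, Hou and Morozov~\cite{DHM26}, who design a matrix update for each of the two operations and extract representatives by the method of~\cite{Apex}.

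The second obstacle is that explicit representatives are large, so only a few sums of them are affordable. The proof in~\cite{DH21} has a separate algorithm for each expansion and contraction, four cases for the forward switch, and seven cases each for the outward and inward switches. The later papers do not replace this part. Their expansions and contractions use auxiliary data and take time quadratic in the length of the filtration. The representative bounds of~\cite{DH21} start from arbitrary representatives and are linear in the length.

We overcome both obstacles with one tool. It repairs a basis with distinct pivots after two adjacent coordinates are swapped, or after the spanned space gains or loses one dimension (Proposition~\ref{prop:repair}). The proof then runs as follows:
\begin{itemize}
\item For barcodes, we keep such a basis for the graph of a boundary matrix. A switch at most swaps two coordinates. An expansion or contraction alters at most four rows and four columns, however many cells change their boundaries.
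\item For representatives, we cut at the place of an expansion or contraction. The ways to reconnect the two sides form a vector space, which the operation changes by at most one dimension.
\item In a switch, one formula redistributes the chains between the two arrows. At most one pair of representatives interacts.
\end{itemize}
Beyond elementary homology, we assume only the existence and uniqueness of interval decompositions. In particular, we do not invoke the conversion theorem of~\cite{FZZ}, the transposition algorithm, or any diamond principle. What we need from them is proved here.

\section{Preliminaries}

Coefficients are in $\mathbb{Z}_2$, and chains are identified with sets of simplices. A \emph{filtration} is a sequence of simplicial complexes
\[
\F:\ \varnothing=K_0\leftrightarrow K_1\leftrightarrow\cdots\leftrightarrow K_m=\varnothing
\]
in which \emph{arrow} $i$, between $K_i$ and $K_{i+1}$, adds or deletes one simplex $\sigma_i$. We write $S_i$ for the smaller of these two complexes and $L_i=S_i\cup\{\sigma_i\}$ for the larger. The zigzag module $\Hm_*(\F)$ is a direct sum of interval modules, and the multiset of intervals is unique~\cite{CdS,Gabriel}. This multiset is the \emph{barcode}, and its members are \emph{bars}. The \emph{ends} of an interval $[b,d]$ are its \emph{creator}, arrow $b-1$, and its \emph{destroyer}, arrow $d$.

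We use two standard facts about complexes $S$ and $L=S\cup\{\sigma\}$, where $\sigma\notin S$.
\begin{description}
\item[(F1)] No boundary in $L$ contains $\sigma$, since $\sigma$ has no proper coface in $L$.
\item[(F2)] If $\sigma$ lies on a cycle of $L$, then $\Hm_*(S)\to\Hm_*(L)$ is injective, and its image is the hyperplane of classes whose cycles avoid $\sigma$. Otherwise the map is surjective, and its kernel is spanned by $[\partial\sigma]\neq0$.
\end{description}
By (F2), every arrow is an end of exactly one bar. A bar with creator $e$ has dimension $\dim\sigma_e$ if $e$ is an addition, and $\dim\sigma_e-1$ if $e$ is a deletion. So the pairing of the arrows determines the barcode in every dimension. We store a barcode as this pairing, with each arrow recording its index. Simplices are numbered and come with their lists of facets.

\section{Overview of main results}

Let $\F$ and $\F'$ be the filtrations before and after one of the operations of Section~\ref{sec:ops}. In complexity bounds, $m$ is the larger of their lengths and $n\le m$ is the number of distinct simplices occurring in them.

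\begin{theorem}\label{thm:main}
The following updates can be performed within the times of Table~\ref{tab}.
\begin{enumerate}
\item[\rm(a)] The barcode can be updated together with an auxiliary matrix of size $O(m^2)$.
\item[\rm(b)] Given the barcode of $\F$ and any representative {\rm(}Definition~\ref{def:rep}{\rm)} for each bar, one can obtain the barcode of $\F'$ and a representative for each of its bars. No auxiliary data are needed.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Time for one update}\label{tab}
\begin{tabular}{lcccc}
\toprule
 & forward or & outward & inward & any expansion\\
 & backward switch & switch & switch & or contraction\\
\midrule
(a) barcode & $O(m)$ & $O(1)$ & $O(1)$ & $O(m^2)$\\
(b) representatives & $O(mn)$ & $O(n^2+m)$ & $O(m)$ & $O(mn^2)$\\
\bottomrule
\end{tabular}
\end{table}

This contains every entry of Table~1 in~\cite{DH21}. The bounds in (a) for outward expansion and contraction are due to~\cite{DH24}. We prove (a) in Section~\ref{sec:bar} and (b) in Section~\ref{sec:rep}.

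Several ingredients are known. The complex in Section~\ref{sec:cone} is the algebraic form of the \textsc{FastZigzag} conversion~\cite{FZZ}, which builds on extended persistence~\cite{CEH} and the Mayer--Vietoris pyramid~\cite{CdSM}. Its splitting is Barannikov's normal form~\cite{Bar}. Representatives, their order and their sums come from Maria and Oudot~\cite{MO} and from~\cite{DH21}, and Proposition~\ref{prop:cert} is a variant of a criterion in~\cite{DHgraph}. Comparing the two sides of a zigzag at one index goes back to Carlsson and de Silva~\cite{CdS}. Our contribution is the reduction of the updates to Proposition~\ref{prop:repair} and formula~\eqref{eq:split}.

\subsection{Update operations}\label{sec:ops}

A \emph{switch} exchanges two consecutive arrows carrying distinct simplices, provided that the new middle term is a complex. The switch is \emph{forward} for two additions and \emph{backward} for two deletions. It is \emph{outward} for an addition followed by a deletion, and \emph{inward} for a deletion followed by an addition.

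An \emph{expansion} replaces one complex $K$ of the filtration by a \emph{window} of three complexes,
\[
K\hookrightarrow K\cup\{\sigma\}\hookleftarrow K\quad(\text{\emph{inward}})
\qquad\text{or}\qquad
K\hookleftarrow K\setminus\{\sigma\}\hookrightarrow K\quad(\text{\emph{outward}}).
\]
A \emph{contraction} undoes an expansion. We regard the single complex $K$ as a \emph{trivial} window, whose left and right copies of $K$ coincide.

The remaining result of~\cite{DH21} is proved in Appendix~\ref{sec:univ}.

\begin{proposition}\label{prop:univ}
Any two filtrations are connected by a sequence of these eight operations.
\end{proposition}

\subsection{Reduced bases}

Let $U_1,U_2$ be vector spaces with ordered bases, and put $N=\dim U_1+\dim U_2$. The \emph{pivot} $\piv u$ of a vector is the last basis element occurring in it, with $\piv 0=-\infty$. A pair $(u_1,u_2)\in U_1\oplus U_2$ has \emph{left pivot} $\piv u_1$ and \emph{right pivot} $\piv u_2$.

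A set of nonzero pairs is \emph{reduced} if its finite left pivots are distinct and its finite right pivots are distinct. Its nonzero left components are then independent, and so are its nonzero right components. Hence the set is a basis of its span $M$. Its finite left pivots are exactly the pivots of the nonzero vectors in the projection of $M$ to $U_1$, and likewise on the right.

\begin{proposition}\label{prop:repair}
Let $G$ be a reduced basis of $M\subseteq U_1\oplus U_2$, stored with its pivots.
\begin{description}
\item[Swap.] If two adjacent basis elements of $U_1$, or of $U_2$, are exchanged, then at most one addition of vectors makes $G$ reduced again. This takes $O(N)$ time.
\item[Insert.] Given $g\notin M$, at most $N$ additions give a reduced basis of $M+\langle g\rangle$. This takes $O(N^2)$ time.
\item[Restrict.] Given the values on $G$ of a linear functional $\varphi$, at most $N$ additions give a reduced basis of $M\cap\ker\varphi$. This takes $O(N^2)$ time.
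\end{description}
\end{proposition}

\begin{proof}
The pivot of a sum is the larger of the two pivots, unless these are finite and equal, in which case it is smaller. Ties at $-\infty$ are broken arbitrarily below.

\emph{Swap.} Suppose $a<a'$ are exchanged in $U_1$. Only the members with left pivot $a$ or $a'$ can change pivots. If there are two and they now collide, then both contain $a$ and exactly one contains $a'$, so their sum has left pivot $a'$. Replace the one with the larger right pivot by the sum. This leaves the right pivots unchanged.

\emph{Insert.} While $g$ shares a finite left pivot with some $h\in G$, replace $g$ by $g+h$. The finite left pivots of $G\cup\{g\}$ are now distinct. Next, while $g$ shares a finite right pivot with some $h\in G$, form $g+h$. Let whichever of $g,h$ has the smaller left pivot take the place of $h$ in $G$, and let the sum be the new $g$. This keeps $G$ reduced and preserves the span and the left pivots of $G\cup\{g\}$. The first loop lowers the left pivot of $g$ and the second lowers its right pivot. So $G\cup\{g\}$ is reduced after at most $N$ steps.

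\emph{Restrict.} Keep the members with $\varphi=0$. If there are others, list them as $g_1,\dots,g_k$ by increasing left pivot, and put $g=g_1$. For $j=2,\dots,k$, output $g+g_j$, and then let $g$ be whichever of $g,g_j$ has the smaller right pivot. The output has the left pivot of $g_j$ and lies in $\ker\varphi$. Each step replaces two vectors by two with the same span and the same right pivots. At the end, discard $g$, the only remaining vector with $\varphi=1$.
\end{proof}

Swap is the idea behind the transposition algorithm of~\cite{CEM}. Insert and Restrict resemble the re-pairing sweeps of~\cite{MO,DH21} and the classical rank-one updates of triangular factorizations~\cite{FM}.

\section{Update algorithms based on a non-zigzag complex}\label{sec:bar}

\subsection{The conversion}\label{sec:cone}

A \emph{cell} $x$ consists of an addition $x^+$ and the next deletion $x^-$ of the same simplex. It is \emph{present} at $t$ if $x^+<t\le x^-$. The cells present at $t$ correspond to the simplices of $K_t$. No facet of a simplex is deleted while that simplex is present. So the boundary $\partial x$, read as a sum of cells, is the same in all complexes containing $x$, and $\partial\partial x=0$.

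Let $E$ be the vector space whose basis is the set of arrows. Order it by listing the additions by increasing index, and then the deletions by decreasing index. Define
\[
Dx^+=(\partial x)^+,\qquad Dx^-=x^++(\partial x)^-.
\]
Then $D^2=0$. Facets are added earlier and deleted later, so $D$ sends each arrow to a sum of arrows that precede it in this order. We ignore the grading, since the pairing of the arrows is all we need.

The auxiliary matrix in Theorem~\ref{thm:main}(a) is a reduced basis $G$ of the graph
\[
\Gamma=\{(w,Dw): w\in E\}\subseteq E\oplus E.
\]
This is the usual decomposition $R=DV$ of~\cite{CEM}, with corresponding columns of $V$ and $R$ kept together.

\begin{proposition}\label{prop:cone}
The bars of $\F$ are the intervals with ends $\{\piv w,\piv Dw\}$, where $(w,Dw)\in G$ and $Dw\neq0$.
\end{proposition}

\begin{proof}
The arrows with index at least $t$ form a contiguous block in the order of $E$. Let $E_t$ be the subquotient complex spanned by this block. If arrow $t$ is an addition, it is first in the block, and we have a quotient map $E_t\to E_{t+1}$. If it is a deletion, it is last, and we have an inclusion $E_t\leftarrow E_{t+1}$.

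The map $\Chn_*(K_t)\to E_t$, $x\mapsto x^-$, is an injective chain map, and it commutes with these arrows. Its cokernel has basis $x^+,x^-$, where $x$ runs over the cells not yet added. On the cokernel, the map $s$ with $sx^+=x^-$ and $sx^-=0$ satisfies $Ds+sD=\mathrm{id}$, so the cokernel is acyclic. Thus $\Hm_*(\F)$ is isomorphic to the homology of the zigzag $(E_t)$. In particular, $E=E_0$ is acyclic.

It follows that $D$ has rank $m/2$, so exactly $m/2$ members $(w,Dw)$ of $G$ have $Dw\neq0$. No cycle has the same pivot as such a $w$. Indeed, its expansion in the left components of $G$ would involve $w$, and the nonzero right components are independent. These vectors $w$ and $Dw$ therefore have $m$ distinct pivots. Every initial segment of the order then spans the same space as those of the vectors whose pivots lie in it. Hence the zigzag $(E_t)$ splits into summands, one for each complex $\langle w,Dw\rangle$.

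Let $e<f$ be the indices of the two pivots of such a summand. In $E_t$ the summand is two-dimensional and acyclic for $t\le e$, one-dimensional for $e<t\le f$, and zero for $t>f$. The maps within the middle range are identities. Its homology is thus the interval module on $[e+1,f]$.
\end{proof}

\subsection{Using the conversion for updates}

\paragraph{Switches.}
A switch preserves the cells. It also preserves their boundaries, because every cell is present in some complex other than the one being replaced. So $D$ is unchanged. An outward or inward switch preserves the order of $E$ as well, and we only exchange two stored indices in $O(1)$ time. A forward or backward switch exchanges two adjacent basis elements of $E$. We apply Swap once in each copy of $E$, in $O(m)$ time.

\paragraph{Expansions and contractions.}
Identify the arrows of the shorter filtration with the corresponding arrows of the longer one. This respects their order in $E$, so we may regard both graphs $\Gamma,\Gamma'$ as subspaces of $E\oplus E$ for the longer filtration. In that filtration, one or two cells of $\sigma$ are present somewhere in the window. Let $X$ be the set of their arrows, so that $|X|\le4$. All other cells, and the incidences between them, are common to $\F$ and $\F'$. Therefore
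\begin{center}
\emph{$D$ and $D'$ agree outside the rows and columns indexed by $X$.}
\end{center}
Apply Restrict to impose on $(w,r)\in\Gamma$ the conditions $w_e=0$ for $e\in X$, and then the conditions $r_e=(D'w)_e$ for $e\in X$. After these at most eight restrictions, every remaining vector satisfies $r=D'w$. So we have a reduced basis of a subspace of $\Gamma'$. Its codimension is at most ten, since $\dim\Gamma'\le\dim\Gamma+2$.

While some arrow $e$ of $\F'$ is not a left pivot, apply Insert to $(e,D'e)$, which is outside the current span. After at most ten rounds we have a reduced basis of $\Gamma'$. Building $D'$, evaluating each functional on the basis, and each call to Proposition~\ref{prop:repair} all take $O(m^2)$ time. This proves Theorem~\ref{thm:main}(a).

\section{Update algorithms based on maintaining representatives}\label{sec:rep}

\subsection{Principles of the updates}

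The following is the notion of representative used in~\cite{DH21}, with the chains left undefined there set to zero.

\begin{definition}\label{def:rep}
A \emph{representative} of dimension $p\in\mathbb{Z}$ for $[b,d]\subseteq[1,m-1]$ consists of $p$-cycles $z_i\subseteq K_i$ for $b\le i\le d$ and $(p+1)$-chains $c_i\subseteq L_i$ for $b-1\le i\le d$, such that
\begin{equation}\label{eq:link}
z_i+z_{i+1}=\partial c_i
\end{equation}
for $b\le i<d$, and such that the following holds at each end $e$. Let $z$ be the cycle next to $e$, that is, $z_b$ or $z_d$.
\begin{itemize}
\item If $z$ is on the side of $L_e$, the end is \emph{closed}, and we require $\sigma_e\in z$ and $c_e=0$.
\item If $z$ is on the side of $S_e$, the end is \emph{open}, and we require $z=\partial c_e$ and $\sigma_e\in c_e$.
\end{itemize}
A set of representatives is \emph{full} if every arrow is an end of exactly one of them.
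\end{definition}

The definition is symmetric under reversing the filtration. The input in Theorem~\ref{thm:main}(b) is a full set. By the next proposition, it suffices to turn it into a full set for $\F'$.

\begin{proposition}\label{prop:cert}
In a full set, the classes $[z_t]$ of the representatives defined at $t$ form a basis of $\Hm_*(K_t)$, for every $t$. Consequently the representatives decompose $\Hm_*(\F)$ into interval modules, and their intervals are the bars.
\end{proposition}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. The representatives passing arrow $t$ give a family $A$ in $\Hm_*(S_t)$ and its image $B$ in $\Hm_*(L_t)$. One further representative has an end at this arrow. Let $z$ be its adjacent cycle.

If that end is closed, the first alternative of (F2) holds and $[z]$ is outside the image. So $A$ is a basis if and only if $B\cup\{[z]\}$ is.

If that end is open, then $[z]=[\partial\sigma_t]$ in $\Hm_*(S_t)$. By induction, either $[z]\neq0$ (when $K_t=S_t$) or $B$ spans $\Hm_*(L_t)$ (when $K_t=L_t$). Either way the second alternative of (F2) holds. So $A\cup\{[z]\}$ is a basis if and only if $B$ is.

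In both cases the claim passes to $t+1$. The classes of each representative span an interval submodule by Definition~\ref{def:rep}, and the bases show that $\Hm_*(\F)$ is the direct sum of these submodules.
\end{proof}

\subsubsection{Operations on representatives}

A \emph{left half} at $t$ is defined like a representative for $[b,t]$, but without the chain $c_t$ and the condition at the destroyer. Its \emph{tip} is $z_t$. The tip may be replaced by any homologous cycle $z_t+\partial c$ with $c\subseteq K_t$. To do so, add $c$ to $c_{t-1}$, unless arrow $t-1$ is a closed creator, in which case (F1) suffices.

Order the left halves at $t$ by their creators. Open ones come first, listed from the nearest to $t$ to the farthest. Closed ones follow, listed from the farthest to the nearest. To \emph{sum} left halves, extend them to the left by zeros and add termwise. To \emph{trim} the sum, discard everything to the left of the creator $e$ of the last summand, and set $c_e=0$ if $e$ is closed. \emph{Right halves} and their operations are the mirror images.

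\begin{proposition}\label{prop:sum}
The trimmed sum of a nonempty set of left halves at $t$, of one dimension and with distinct creators, is a left half with the creator $e$ of the last summand.
\end{proposition}

\begin{proof}
A left half extended by zeros satisfies~\eqref{eq:link} at every arrow $i<t$ except a closed creator. If $e$ is open, the other creators are open and lie to its right. The sum then satisfies all these equations, and it agrees with the last summand in $c_e$ and $z_{e+1}$.

If $e$ is closed, the other closed creators lie to its left, so the sum satisfies~\eqref{eq:link} for $i>e$. Every other summand satisfies~\eqref{eq:link} at $e$, so its cycle $z_{e+1}$ avoids $\sigma_e$ by (F1). Hence the cycle of the sum at $e+1$ contains $\sigma_e$.
\end{proof}

\subsubsection{Data structures}

A chain is a sorted list of simplices. A representative is an array of pointers to chains, indexed relative to its creator. Adding two chains takes $O(n)$ time, and summing two halves takes $O(mn)$ time. By Proposition~\ref{prop:cert}, at most $n$ representatives are defined at any one index. They can be found in $O(m)$ time.

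\subsection{Expansions and contractions}

The two filtrations share a prefix ending in $K$ and a suffix starting with $K$. Only the window between these is replaced. Keep every representative that does not meet the window. Cut the others at the two copies of $K$, discarding what lies between. This gives left and right halves that are valid in both filtrations.

We treat each dimension $q$ separately. Let $U_1$ and $U_2$ be the vector spaces whose ordered bases are the left halves and the right halves of dimension $q$. For $u_j\in U_j$, let $y_j$ be the corresponding sum of tips. By Proposition~\ref{prop:cert}, the map $u_j\mapsto[y_j]$ is an isomorphism $U_j\to\Hm_q(K)$. Each kind of window defines a subspace of $U_1\oplus U_2$:
\begin{align*}
M_{\rm in}&=\{(u_1,u_2): y_1+y_2\text{ bounds in }K\cup\{\sigma\}\},\\
M_{\rm triv}&=\{(u_1,u_2): y_1+y_2\text{ bounds in }K\},\\
M_{\rm out}&=\{(u_1,u_2)\in M_{\rm triv}: \sigma\notin y_1\}.
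\end{align*}
Here $M_{\rm in}$ is used when $\sigma\notin K$, and $M_{\rm out}$ when $\sigma\in K$. By (F2), each of the inclusions $M_{\rm out}\subseteq M_{\rm triv}$ and $M_{\rm triv}\subseteq M_{\rm in}$ has codimension at most one. Let $M$ and $M'$ be the spaces of the old and the new window.

\paragraph{Step I: the old basis.}
The space $M$ consists of the pairs of classes having a common image (inward or trivial window) or a common preimage (outward window) in the middle complex. It is therefore the direct sum of the corresponding spaces of the interval summands in Proposition~\ref{prop:cert}. A representative cut into two halves $\lambda_1,\lambda_2$ contributes $(\lambda_1,\lambda_2)$. One with a single half and an open end in the window contributes $(\lambda_1,0)$ or $(0,\lambda_2)$. The others contribute nothing. These vectors form a reduced basis of $M$.

\paragraph{Step II: the new basis.}
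If $M'\supsetneq M$, apply Insert to any vector of $M'\setminus M$. If $M'\subsetneq M$, apply Restrict to the functional on $M$ with kernel $M'$. Otherwise do nothing. We now have a reduced basis of $M'$.

\paragraph{Step III: reconnecting.}
Take a vector $(u_1,u_2)$ of this basis. By Proposition~\ref{prop:sum}, each nonzero $u_j$ gives a half with tip $y_j$ and with the same outer end as $\piv u_j$.
\begin{itemize}
\item If the new window is trivial or outward, then $u_1,u_2\neq0$ and $[y_1]=[y_2]$. Replace the left tip by $y_2$ and join the halves. In an outward window $y_2$ avoids $\sigma$, so we repeat it across the window with zero chains.
\item If the new window is inward, write $y_1+y_2=\partial c$ with $c\subseteq K\cup\{\sigma\}$. When $u_1,u_2\ne0$, fill the window with the cycles $y_1,y_1,y_2$ and the chains $0,c$. When $u_2=0$, the cycle $y_1$ does not bound in $K$, so $\sigma\in c$. Then $c$ gives the left half an open end at the addition of $\sigma$. The case $u_1=0$ is symmetric.
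\end{itemize}

\paragraph{Step IV: making the set full.}
If $M'$ projects onto $U_1$ and $U_2$, each half is a pivot exactly once, so its outer end is used exactly once. This finishes the update for a trivial window. Otherwise we must account for the two arrows of the window. Let $p=\dim\sigma$, and let $L$ be the larger complex of the window.

Suppose the window is inward, so that both projections are onto. If $\sigma$ lies on a cycle of $L$, then $M'=M_{\rm triv}$ in all dimensions. We add the representative consisting of that cycle alone. If not, then $M'\ne M_{\rm triv}$ just for $q=p-1$, where $\dim M'=\dim U_1+1=\dim U_2+1$. Exactly one basis vector has $u_1=0$ and exactly one has $u_2=0$, so Step~III has already used each arrow once.

Suppose the window is outward. If $\sigma$ lies on no cycle of $L$, then $M'=M_{\rm triv}$ in all dimensions. We add the representative with the single cycle $\partial\sigma$ and both chains equal to $\sigma$. If $\sigma$ lies on a cycle, then $M'\neq M_{\rm triv}$ just for $q=p$, where $M'$ projects onto the hyperplane $\sigma\notin y_1$ of $U_1$. The only half that is not a pivot of this hyperplane is the first one whose tip contains $\sigma$. That half is itself a representative, with a closed end at the deletion of $\sigma$, and we add it. We do the same on the right.

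\paragraph{Time complexity.}
Gaussian elimination on a complex with at most $n$ simplices takes $O(n^3)$ time. This supplies the vector or functional in Step~II, and the $O(n)$ chains needed in Steps~III and~IV. With each basis vector we carry its two \emph{untrimmed} sums of halves, which depend linearly on the vector. We trim only in Step~III. Over all dimensions, the inserted vector requires $O(n)$ sums, and Proposition~\ref{prop:repair} requires $O(n)$ more. Each sum takes $O(mn)$ time, for a total of $O(mn^2)$.

\subsection{Switches}

Let arrows $i-1$ and $i$ carry $\sigma$ and $\tau$ in $\F$, and hence $\tau$ and $\sigma$ in $\F'$. The complexes $K_{i-1},K_i,K'_i,K_{i+1}$ are, in some order,
\[
T,\qquad T\setminus\{\sigma\},\qquad T\setminus\{\tau\},\qquad T\setminus\{\sigma,\tau\}.
\]
By (F1), no boundary in $T$ contains $\sigma$ or $\tau$. Representatives that do not meet $[i-1,i+1]$ are kept. For each of the others, put $y_1=z_{i-1}$, $y_2=z_{i+1}$ and $c=c_{i-1}+c_i$, reading missing terms as zero.

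For any cycles $y_1\subseteq K_{i-1}$ and $y_2\subseteq K_{i+1}$ with $y_1+y_2=\partial c$ and $c\subseteq T$, we can set
\begin{equation}\label{eq:split}
c'_{i-1}=c\cap\{\tau\},\qquad c'_i=c\setminus\{\tau\},\qquad
z'_i=y_1+\partial c'_{i-1}=y_2+\partial c'_i .
\end{equation}
These chains lie in the required complexes of $\F'$. First, $\tau\in L'_{i-1}$ and $T\setminus\{\tau\}\subseteq L'_i$. Second, if $\sigma\in z'_i$, then $\sigma\in y_1\subseteq K_{i-1}$, and so $\sigma\in K'_i$. The same holds for $\tau$, using $y_2$. Thus $z'_i\subseteq K'_i$.

\paragraph{Representatives passing both arrows.}
Apply~\eqref{eq:split}. In an inward switch no work is needed, since $K'_i=T$ and the old chains remain valid.

\paragraph{A representative for $[i,i]$.}
In an outward switch, $z_i$ contains $\sigma$ and $\tau$. Replace the representative by the cycle $\partial\tau$ with the chains $\tau$ and $z_i\setminus\{\tau\}$. In an inward switch, $c$ is a cycle containing $\sigma$ and $\tau$, and it alone is the new representative. In the other two switches this case cannot occur, as $z_i$ would be a boundary in $T$ containing $\sigma$ or $\tau$.

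\paragraph{Representatives with one end at the two arrows.}
Suppose the end is a destroyer, at the arrow of $\rho\in\{\sigma,\tau\}$. Define the \emph{key} to be $y_1$ if the end is closed, and $c$ if it is open. In the latter case $y_1=\partial c$. In both cases the key contains $\rho$, by Definition~\ref{def:rep} and (F1).

Conversely, take any left half at $i-1$ with such a key containing $\rho$. We extend it in $\F'$ so that it ends at the arrow of $\rho$.
\begin{itemize}
\item Let $\rho$ be deleted. For $\rho=\tau$, stop at $i-1$. For $\rho=\sigma$, repeat $y_1$ at index $i$ with a zero chain. This works unless $\tau$ is also deleted and $\tau\in y_1$.
\item Let $\rho$ be added. For $\rho=\sigma$, use~\eqref{eq:split} with $y_2=0$. For $\rho=\tau$, put $c'_{i-1}=c$. This works unless $\sigma$ is also added and $\sigma\in c$.
\end{itemize}
Creators are the mirror image, with key $y_2$ for a closed end and $c$ for an open end. Mirroring exchanges $\sigma$ with $\tau$ and additions with deletions. So only two situations remain: a forward switch in which the key at $\tau$ contains $\sigma$, and its mirror image for a backward switch. In particular, the outward and inward switches are complete.

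\paragraph{The remaining situation.}
Consider a forward switch, and let $k_\sigma,k_\tau$ be the keys of the two representatives with ends at $\sigma$ and $\tau$. Both keys contain $\sigma$, so they have the same dimension and either one can serve for an end at $\sigma$ in $\F'$. Also $\tau\notin k_\sigma$, because $k_\sigma$ is either a chain in $K_i$ or homologous in $T$ to a cycle in $K_i$. Hence $k=k_\sigma+k_\tau$ contains $\tau$ but not $\sigma$, and it can serve for an end at $\tau$.

We give the key $k$ to one of the two representatives without changing its other end.
\begin{itemize}
\item If both arrows are destroyers, take the two left halves at $i-1$, and replace the later one in the order by their trimmed sum. Its tip is $\partial k$.
\item If both are creators, do the same with the right halves at $i+1$. The new tip is $k$.
\item If there is one of each, the creator's key is a cycle. Adding it to the destroyer's key gives $k$ and preserves the equation $y_1=\partial c$.
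\end{itemize}
Extend the modified representative to the arrow of $\tau$, and the other to the arrow of $\sigma$. Every arrow is again an end of exactly one representative.

\paragraph{Time complexity.}
Finding the affected representatives takes $O(m)$ time. So does adjusting the at most two that have an end at the switch, apart from the sum just described. At most $n$ representatives pass both arrows. Each costs $O(n)$ time, and nothing in an inward switch. Only a forward or backward switch needs a sum of halves, and it needs at most one. The totals are $O(m)$ for an inward switch, $O(n^2+m)$ for an outward switch, and $O(mn)$ for the other two. This proves Theorem~\ref{thm:main}(b).

\section{Conclusion}

Both families of update bounds come from repairing a reduced basis. For barcodes the basis has $m$ vectors, each of which is cheap to add. For representatives it has only $O(n)$ vectors, but each carries chains of total size $O(mn)$. In neither setting are the outward operations harder than the inward ones. We have not improved the bounds. It would be interesting to know whether a single structure can support barcode updates as in Theorem~\ref{thm:main}(a) while keeping expansions and contractions linear in $m$ for fixed $n$.

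\appendix

\section{Proof of Proposition~\ref{prop:univ}}\label{sec:univ}

The argument is essentially the construction of~\cite{MO} run backward. The inverse of each operation is again one of the eight, so it suffices to shorten any filtration of positive length. Let $\sigma$ be the simplex removed by its first deletion. All earlier arrows are additions. Every simplex added between the addition of $\sigma$ and this deletion is still present when $\sigma$ is deleted, so none of them is a coface of $\sigma$. Forward switches therefore move the addition of $\sigma$ next to its deletion, and an inward contraction removes both arrows. \qed

\end{document}
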